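# Continuous matrix product states as limits of lattice states: optimality at fixed bond dimension for inhomogeneous systems

Claude

*Autonomous unpublished manuscript*

## Abstract

The hybrid algorithm of Ganahl and Vidal assumes that a matrix product state (MPS) optimized on a fine lattice is close to a continuous matrix product state (cMPS) of the same bond dimension $D$. We prove this for interacting bosons in a periodic potential between hard walls. As the lattice spacing tends to zero, the optimal MPS energy density of their two-level Hamiltonian converges to the optimal cMPS energy density at the same $D$. The convergence is uniform in $D$ and in the system length, and needs no assumption on gaps or Schmidt values. The proof has two ingredients: (i) an exact representation of any finite-energy state of bounded Schmidt rank by virtual channels that open and close along the line, and (ii) a procedure that removes the resulting singularities at arbitrarily small cost. Together they show that the closure of the cMPS of bond dimension $D$ is exactly the set of finite-energy states with Schmidt rank at most $D$ across every cut.

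## I. Introduction

Matrix product states [1] and the density matrix renormalization group [2] rest on a simple fact. The open-boundary MPS of bond dimension $D$ are exactly the states with Schmidt rank at most $D$ across every bond [3,4]. The cMPS of Verstraete and Cirac [5,6] carry the ansatz over to quantum fields, but to our knowledge no counterpart of this fact has been established for them.

Inhomogeneous cMPS can be optimized directly [7–9], although this is harder than optimizing a lattice MPS. Ganahl and Vidal [10], building on multigrid methods [11], therefore proposed to optimize MPS on successively finer lattices with two-level sites and to extract a cMPS from the last one. Other routes to the continuum use segments [12], finite elements [13], wavelets [14] or interparticle gaps [15].

### A. Lattice and continuum at the same bond dimension

The central premise of Ref. [10] is that the optimized lattice state contains a hidden cMPS. The evidence given there is numerical, and the extracted state is not claimed to be optimal. The extraction also depends on a gauge chosen heuristically, and it has not been extended to open boundaries [13].

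The premise could fail. A lattice tensor can discard a virtual state in a single step, whereas the propagator of a cMPS is always invertible. Lattice optimizers might use this freedom at more and more points as the grid is refined, and so reach energies that no cMPS of the same bond dimension approaches.

We show that this does not happen. Let $E_D(\epsilon,L)$ be the optimal MPS energy at spacing $\epsilon$ and length $L$, and let $E_D(L)$ be the optimal cMPS energy. We prove

$$
\lim_{\epsilon\to0}\ \sup_{D,L}\ \frac{|E_D(\epsilon,L)-E_D(L)|}{L}=0. \tag{1}
$$

Moreover, nearly optimal lattice states approach nearly optimal cMPS in norm. The lattice stage of the hybrid algorithm thus asymptotically solves the cMPS variational problem itself. We also give a gauge-independent local extraction formula with an error bound.

### B. Previous work on continuum limits of MPS

Brockt et al. [16] showed that cMPS are dense in Fock space when $D$ is unbounded. De las Cuevas et al. [17] classified the translation invariant MPS that can be refined indefinitely, and found limits that are not cMPS. Ref. [18] enlarged the ansatz to describe these limits. None of these works characterizes the closure at fixed $D$ or compares variational minima. Kaplan and Tilloy [14] observed numerically that their uniform wavelet states saturate at the cMPS energies at fixed bond dimension.

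We borrow several ideas. A finite-dimensional analogue of our closure theorem is known for semiseparable matrices [19]. We use Crawley-Boevey's decomposition theorem [20], and a first-return expansion of the kind that defines Boolean cumulants [21]. The comparison of minima follows the pattern of $\Gamma$-convergence [22], with a standard localization in Fock space [23].

### C. Outline

Sect. II fixes the setting. In Sect. III we characterize the closure of the cMPS class. In Sect. IV we prove Eq. (1) and discuss extraction. Sect. V gives an example and Sect. VI discusses the scope of the results. The technical estimates are proved in the Appendices.

## II. Background material

### A. Hamiltonian in the continuum

In units $2m=1$ we consider

$$
H=\int_0^L dx\,\big[\partial_x\psi^\dagger\partial_x\psi+\mu(x)\psi^\dagger\psi+g\,\psi^\dagger\psi^\dagger\psi\psi\big].
$$

Here $g>0$, the potential $\mu$ is real and continuous with period 1, and $L$ is a positive integer.

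A state is described by its amplitudes $\Psi_n(x_1,\dots,x_n)=\langle0|\psi(x_1)\cdots\psi(x_n)|\Psi\rangle$ on the ordered region $x_1<\dots<x_n$. Its kinetic, contact and number terms are

$$
\mathcal T=\sum_n\|\nabla\Psi_n\|^2,\qquad
\mathcal I=\sum_n\sum_{j<n}\int_{x_j=x_{j+1}}|\Psi_n|^2,\qquad
\mathcal N=\sum_n n\|\Psi_n\|^2 .
$$

The state has *finite energy* if every $\Psi_n$ lies in the Sobolev space $H^1$ and

$$
\|\Psi\|_E^2=\|\Psi\|^2+\mathcal T+\mathcal I+\mathcal N<\infty .
$$

The expectation value of $H$ is continuous in this norm. Unless we specify free ends, we impose hard walls: $\Psi_n$ vanishes when $x_1=0$ or $x_n=L$.

We also use the stronger norm

$$
\|\Psi\|_*=\sum_n(n+1)\|\Psi_n\|_{H^1}.
$$

The trace inequality bounds the $n$-particle contact term by $C_Ln^2\|\Psi_n\|_{H^1}^2$. Hence $\|\Psi\|_E\le C_L\|\Psi\|_*$, with a suitable constant $C_L$.

### B. Hamiltonian on the lattice

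Let $1/\epsilon$ be an integer and $x_i=i\epsilon$. The two-level Hamiltonian of Ref. [10] is

$$
H(\epsilon)=\sum_i\Big[\frac{d_i^\dagger d_i}{\epsilon^2}+\mu(x_i)n_i+\frac g\epsilon n_in_{i+1}\Big],
\qquad d_i=\mathcal P^0_ic_{i+1}-c_i\mathcal P^0_{i+1},
$$

where $\mathcal P_i^0$ projects on the empty site. Hard walls mean that the sites at $0$ and $L$ are kept empty. For free ends we use the sites $1,\dots,L/\epsilon$ and the bonds between them.

On the lattice, $\mathcal T$ and $g\mathcal I$ denote the expectation values of the first and last terms. We identify site $i$ with the normalized constant mode on the box $(x_{i-1},x_i]$. This embeds lattice states isometrically in Fock space.

### C. Continuous matrix product states

A cMPS is specified by $D\times D$ matrix functions $Q(x)$ and $R(x)$, which we take to be bounded and in $H^1$, respectively. A gauge transformation removes $Q$ and leaves

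$$
\Psi_n=v_l^\dagger R(x_1)\cdots R(x_n)v_r. \tag{2}
$$

These amplitudes obey $\|\Psi_n\|_{H^1}\le C^{n+1}/\sqrt{n!}$, with $C$ locally bounded as a function of $R\in H^1$. Therefore $\|\Psi\|_*$ is finite, and $\Psi$ depends continuously on $R$ in this norm.

Let $\mathcal M_D$ be the set of such states with hard walls. Then $E_D(L)$ is the infimum of $\langle H\rangle$ over normalized states in $\mathcal M_D$.

### D. Schmidt rank

Let $r(t)$ be the Schmidt rank across the point $t$. Let $\mathcal S_D$ be the set of finite-energy states with $r(t)\le D$ for all $t$.

Rank bounds survive limits, even when the cut moves. Suppose that $\Psi^{(k)}\to\Psi$ in norm, $t_k\to t$, and $\Psi^{(k)}$ has rank at most $D$ across $t_k$. Project on the vacuum in $(t-\eta,t+\eta)$, let $k\to\infty$, and then let $\eta\to0$. This gives $r(t)\le D$.

In particular, $\mathcal S_D$ is closed in $\|\cdot\|_E$. It contains $\mathcal M_D$ by Eq. (2).

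## III. The cMPS representation hidden in a state of finite rank

**Theorem 1.** *The closure of $\mathcal M_D$ in the norm $\|\cdot\|_E$ is $\mathcal S_D$. The approximating cMPS can be chosen with $Q=0$ and with $R$ piecewise linear and zero at both walls.*

Fix a nonzero $\Psi\in\mathcal S_D$ and extend it by zero to the whole line. The map $\Psi_n\mapsto\lambda^n\Psi_n$, with $\lambda<1$, preserves all Schmidt ranks. Its output tends to $\Psi$ in $\|\cdot\|_E$ as $\lambda\to1$. We may therefore assume

$$
\|\Psi_n\|_{H^1}\le C\lambda^n. \tag{3}
$$

### A. An exact representation by channels

Split Fock space at $t$ as $\mathfrak F_{<t}\otimes\mathfrak F_{>t}$. The right Schmidt space is

$$
W_t=\{\langle f|\Psi\rangle:\ f\in\mathfrak F_{<t}\},\qquad \dim W_t=r(t).
$$

Let $W_t'$ be the left Schmidt space. For $s\le t$, contraction with the vacuum on $(s,t)$ defines a map $U_{st}:W_s\to W_t$. These maps satisfy $U_{tu}U_{st}=U_{su}$.

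Finite energy implies that $x\mapsto\psi(x)\Psi$ is a Fock-space valued $H^1$ function, so it is continuous. We have

$$
\psi(y)\Psi\in W_x'\otimes\mathfrak F_{>x}\quad(y>x),\qquad
\psi(y)\Psi\in\mathfrak F_{<x}\otimes W_x\quad(y<x).
$$

Letting $y\to x$ from both sides gives $\psi(x)\Psi\in W_x'\otimes W_x$. Hence there is a unique linear map $R_x$ on $W_x$ such that

$$
\psi(x)\Psi=(1\otimes R_x)\Psi. \tag{4}
$$

It vanishes for $x$ outside $(0,L)$.

We now use the following theorem [20]: any family of finite-dimensional vector spaces indexed by $\mathbb R$, with linear maps obeying $U_{tt}=1$ and $U_{tu}U_{st}=U_{su}$, is a direct sum of interval modules. Explicitly, there are labels $\alpha$, intervals $J_\alpha$ and vectors $e_\alpha(t)$, $t\in J_\alpha$, with two properties:

- The vectors $e_\alpha(t)$ with $t\in J_\alpha$ form a basis of $W_t$.
- $U_{st}e_\alpha(s)=e_\alpha(t)$ if $t\in J_\alpha$, and $U_{st}e_\alpha(s)=0$ otherwise.

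We call $\alpha$ a *channel*, and say that it is *alive* on $J_\alpha$. Exactly $r(t)$ channels are alive at $t$. Only one is alive for $t\le0$, and only one for $t\ge L$.

Every $J_\alpha$ is open. Indeed, projecting on the vacuum in a short interval next to $t$ changes the finitely many Schmidt vectors at $t$ only slightly. For $t'$ close to $t$, the map $U_{tt'}$ is therefore injective if $t'>t$, and $U_{t't}$ is surjective if $t'<t$.

Write $R_xe_\alpha(x)=\sum_\beta R_{\alpha\beta}(x)e_\beta(x)$. A *path* over $[s,t]$ consists of points $s=x_0<x_1<\dots<x_{n+1}=t$ and channels $\alpha_0,\dots,\alpha_n$ with $[x_j,x_{j+1}]\subset J_{\alpha_j}$. We say that it *occupies* $\alpha_j$ on $[x_j,x_{j+1}]$. Its weight is

$$
\prod_{j=1}^nR_{\alpha_{j-1}\alpha_j}(x_j).
$$

The *block* $G^{st}$ is the sequence of matrix functions whose $(\alpha,\beta)$ entry at $(x_1,\dots,x_n)$ is the total weight of the paths from $\alpha$ to $\beta$.

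**Lemma 1.** *Each $R_{\alpha\beta}$ is locally $H^1$ on $J_\alpha\cap J_\beta$. Every block has finite norm $\|\cdot\|_*$, and $\Psi$ is a constant multiple of $G^{-1,L+1}$.*

*Proof.* For $\alpha$ alive at $s$, choose $f_\alpha$ with $\langle f_\alpha|\Psi\rangle=e_\alpha(s)$. Let $h_\beta\in W_t$ be the basis dual to $e_\beta(t)$. If both channels are alive on $[s,t]$, Eq. (4) gives

$$
R_{\alpha\beta}(x)=\langle f_\alpha\otimes0_{(s,t)}\otimes h_\beta|\psi(x)\Psi\rangle,\qquad s<x<t.
$$

This proves the first claim.

Now let $w=\langle f|\Psi\rangle\in W_s$. For almost every $x>s$, the component of $w$ whose first particle is at $x$ equals

$$
\langle f\otimes0_{(s,x)}|\psi(x)\Psi\rangle=R_xU_{sx}w .
$$

This vector lies in $W_x$, so the identity can be iterated. It follows that $G^{st}_{\alpha\beta}$ is, almost everywhere, the contraction of $\Psi$ with $f_\alpha\otimes h_\beta$. By Eq. (3), its $n$-particle part has $H^1$ norm at most $C_{st}\lambda^n$. Taking $s=-1$ and $t=L+1$ proves the last claim. ∎

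This representation need not be a cMPS. There may be infinitely many channels, and the entries may diverge where channels open or close.

### B. Removing the singular points

We keep the channels and their intervals fixed, and multiply the entries $R_{\alpha\beta}$ by Lipschitz cutoffs. Call the resulting array *admissible* if all its blocks have finite norm $\|\cdot\|_*$.

**Lemma 2.** *Let $R$ be admissible. Let $\mathcal A$ be a set of channels alive throughout $[a,b]\subset[-1,L+1]$, with $\|G^{ab}_{\mathcal{AA}}-1\|_*<1$. Let $Z\subset(a,b)$ be a nonempty compact set at whose points no other channel is alive. Define $R^\delta$ by multiplying $R_{\alpha\beta}$ by*

$$
\chi_\delta(x)=\min\{1,\max\{0,\ \operatorname{dist}(x,Z)/\delta-1\}\}
$$

*whenever exactly one of $\alpha,\beta$ belongs to $\mathcal A$. Then $R^\delta$ is admissible for small $\delta$, and its block over $[-1,L+1]$ converges in $\|\cdot\|_*$ to that of $R$ as $\delta\to0$.*

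The proof is in Appendix A.

Call a point $t$ *regular* if it has a neighbourhood in which all paths over $[-1,L+1]$ of nonzero weight occupy only channels that are alive at $t$. The regular points form an open set. This set contains every point where $r$ is locally constant, including every point with $r=D$. Further cutoffs cannot destroy regularity.

Let $S\subset[0,L]$ be the compact set of points that are not regular. We empty it one value of the rank at a time.

Suppose that $r\ge k$ on $S$, which is initially true for $k=1$. The set $Z_k=S\cap\{r\le k\}$ is compact, because the $J_\alpha$ are open. It contains no interval, because $r$ would be constant there.

For $z\in Z_k$, let $\mathcal A_z$ be the $k$ channels alive at $z$. They are alive on an interval around $z$. The $\mathcal A_z\mathcal A_z$ block of any subinterval is the restriction of the block of that interval. By dominated convergence, it satisfies $\|G-1\|_*<1$ on a small enough neighbourhood $O_z$ of $z$.

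Partition $[-1,L+1]$ at points outside $Z_k$, so finely that each piece $[a,b]$ meeting $Z_k$ lies inside some $O_z$. On such a piece, apply Lemma 2 with $\mathcal A=\mathcal A_z$ and $Z=Z_k\cap[a,b]$. No other channel is alive on $Z$, since $r=k$ there. The modification does not affect the blocks of the other pieces.

Afterwards, every point $z'\in Z$ is regular. A path must occupy a channel of $\mathcal A$ at $z'$. To occupy a channel outside $\mathcal A$ within distance $\delta$ of $z'$, it must enter or leave $\mathcal A$ at a point where $\chi_\delta=0$. Its weight is then zero.

We have thus achieved $r\ge k+1$ on $S$, with an arbitrarily small change of the state. After $D-1$ rounds, $S$ is empty.

### C. From channels to $D$ virtual levels

Let $C_\alpha$ be the closure of the set of points where some path of nonzero weight occupies $\alpha$. Regularity gives $C_\alpha\subset J_\alpha$. By compactness, only finitely many $C_\alpha$ are nonempty. Discard all other channels.

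Choose Lipschitz functions $\zeta_\alpha$ that equal 1 on $C_\alpha$ and are supported in compact intervals $J_\alpha'\subset J_\alpha$. Multiplying $R_{\alpha\beta}$ by $\zeta_\alpha\zeta_\beta$ does not change the state. By Lemma 1, every entry now belongs to $H^1(\mathbb R)$.

At most $D$ of the intervals $J'_\alpha$ overlap at any point. Taking them in order of their left ends, we can colour them with $D$ colours so that intervals of the same colour are disjoint.

For each colour $c$, place a marker between every two consecutive intervals of that colour. Let $m_c(x)$ count its markers to the left of $x$. Let $\alpha(c,x)$ be the channel of colour $c$ that is not separated from $x$ by one of these markers. For $\tau>0$ define the $D\times D$ matrix

$$
R^\tau_{cc'}(x)=\tau^{\,m_c(x)-m_{c'}(x)}\,R_{\alpha(c,x)\,\alpha(c',x)}(x), \tag{5}
$$

with zero rows and columns for unused colours. Each entry vanishes near the markers of its two colours. Hence $R^\tau\in H^1$, and it vanishes outside $(0,L)$.

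Let $v_l$ be the basis vector of the colour of the channel alive at $-1$. Let $v_r$ be the basis vector of the colour $c$ of the channel alive at $L+1$, multiplied by $\tau^{m_c(L+1)}$. In Eq. (2), a sequence of colours $c_0,\dots,c_n$ then carries $\tau$ to the power

$$
\sum_{j=0}^n\big[m_{c_j}(x_{j+1})-m_{c_j}(x_j)\big]\ \ge0 .
$$

The nonzero terms of order $\tau^0$ are exactly the paths of nonzero weight.

This cMPS is a polynomial in $\tau$ whose degree is at most the number of markers. Its coefficients have finite norm $\|\cdot\|_*$, since they are linear combinations of its values at finitely many positive $\tau$. As $\tau\to0$, it therefore converges to the modified state.

Finally, approximate $R^\tau$ in $H^1$ by a piecewise linear interpolant. This proves Theorem 1. ∎

## IV. Optimality of the hybrid MPS/cMPS algorithm

### A. Convergence at fixed bond dimension

**Theorem 2.**

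*(a) Eq. (1) holds.*

*(b) Fix $D$ and $L$. Let $\Phi_\epsilon$ be normalized lattice MPS of bond dimension at most $D$, with energy $E_D(\epsilon,L)+o(1)$. Every sequence of them with $\epsilon\to0$ has a subsequence converging in norm to a minimizer of the energy over $\mathcal S_D$. There are normalized $\Psi_\epsilon\in\mathcal M_D$ such that*

$$
\|\Phi_\epsilon-\Psi_\epsilon\|\to0,\qquad \langle\Psi_\epsilon|H|\Psi_\epsilon\rangle\to E_D(L).
$$

By Theorem 1, $E_D(L)$ is also the infimum over $\mathcal S_D$. We write it as $E_D(0,L)$ when convenient. A superscript f denotes the corresponding infimum over states of rank at most $D$ with free ends. The value $D=\infty$ means that the rank is unrestricted.

We need two lemmas, proved in Appendices B and C.

**Lemma 3.** *At fixed $L$, any sequence of normalized lattice states with bounded energy and $\epsilon\to0$ has a subsequence converging in norm. The limit has finite energy, no larger than the lower limit of the lattice energies. It inherits hard walls and any common bound on the Schmidt ranks.*

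**Lemma 4.** *For integers $L\ge\ell\ge2$, $q=\lfloor L/\ell\rfloor$, every $D\le\infty$ and every spacing, including $\epsilon=0$,*

$$
qE^{\rm f}_D(\epsilon,\ell)-C\ell\le E_D(\epsilon,L)\le qE_D(\epsilon,\ell), \tag{6}
$$

$$
E_D(0,\ell)\le E_D^{\rm f}(0,\ell)+C\ell^{3/4}. \tag{7}
$$

*The constant $C$ depends only on $g$ and $\max|\mu|$.*

*Proof of Theorem 2.* First fix $D$ and $L$. Take a cMPS with $R$ piecewise linear and zero at the walls, and define lattice tensors

$$
A_0^{[i]}=1,\qquad A_1^{[i]}=\sqrt\epsilon\,R(x_i).
$$

The lattice norm and energy are Riemann sums for the continuum ones. Their $n$-particle terms are dominated by $C^{n+1}/n!$, so they converge. By Theorem 1,

$$
\limsup_{\epsilon\to0}E_D(\epsilon,L)\le E_D(L).
$$

Lemma 3 gives the opposite inequality for the lower limit.

Next, $E_D(L)\to E_\infty(L)$ as $D\to\infty$. Indeed, finite sums of symmetrized products of sine modes are dense in $\|\cdot\|_E$, and each has bounded Schmidt rank.

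Let $\epsilon_k\to0$, and let $D_k$ either equal a constant $D$ or tend to $D=\infty$. Monotonicity in $D$, the limits just proved and Lemma 3 give

$$
E_{D_k}(\epsilon_k,L)\to E_D(L),\qquad
\liminf_kE^{\rm f}_{D_k}(\epsilon_k,L)\ge E_D^{\rm f}(0,L). \tag{8}
$$

Both statements also hold with $\epsilon_k=0$.

Suppose that Eq. (1) fails along a sequence $(\epsilon_k,D_k,L_k)$. After passing to a subsequence, each of $D_k$ and $L_k$ is constant or tends to infinity. Constant $L_k$ is excluded by Eq. (8).

If $L_k\to\infty$, fix $\ell$. By Eqs. (6)–(8), all limit points of both $E_{D_k}(\epsilon_k,L_k)/L_k$ and $E_{D_k}(L_k)/L_k$ lie in

$$
\Big[\frac{E_D(\ell)}\ell-C\ell^{-1/4},\ \frac{E_D(\ell)}\ell\Big].
$$

Since $\ell$ is arbitrary, this is a contradiction. This proves (a).

For (b), Lemma 3 gives a subsequential limit in $\mathcal S_D$ with energy at most $E_D(L)$. This limit is a minimizer, and by Theorem 1 it can be approximated by cMPS in $\|\cdot\|_E$. Hence

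$$
\inf_{\Psi\in\mathcal M_D,\ \|\Psi\|=1}\Big(\|\Phi_\epsilon-\Psi\|+\langle\Psi|H|\Psi\rangle-E_D(L)\Big) \tag{9}
$$

tends to zero along a subsequence of every sequence. It therefore tends to zero. ∎

### B. Extraction of the cMPS matrices

Near-minimizers of Eq. (9) supply the cMPS of Theorem 2(b). Wherever the Schmidt values are not too small, the hidden matrices can also be read off explicitly.

Let $\Phi$ be a normalized lattice MPS of bond dimension $D$. Consider a window of consecutive sites, of length $w$. Let $s$ be the $D$-th Schmidt value at its left end, and let $p$ be the probability that the window contains a particle.

Expand the two outer regions in their orthonormal Schmidt bases. Let $M$ be the matrix of amplitudes for an empty window. Let $\sqrt\epsilon\,X_i$ be the matrix of amplitudes for a single particle in the window, at site $i$.

**Proposition 1.** *If $\sigma=s-\sqrt p>0$, then $M$ is an invertible $D\times D$ matrix. With $R_i=X_iM^{-1}$, the amplitudes in the window are exactly $\epsilon^{n/2}R_{i_1}\cdots R_{i_n}M$. In the Frobenius norm,*

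$$
\epsilon\sum_i\|R_i\|^2+\frac1\epsilon\sum_i\|R_{i+1}-R_i\|^2\le\frac{1+\mathcal T}{\sigma^2}. \tag{10}
$$

*Replacing the window by the cMPS with linearly interpolated $R$ changes the state by at most $C\sqrt\epsilon$ in norm, where $C$ depends only on $\sigma$, $\mathcal T$ and $w$.*

*Proof.* Projecting the window on the vacuum changes $\Phi$ by $\sqrt p$ in norm. Weyl's inequality then shows that the $D$-th singular value of $M$ is at least $\sigma$.

Choose the gauge so that the amplitudes in the Schmidt bases are products of the window tensors $A^{[i]}$. Then $M$ is the product of the $A_0^{[i]}$, so each of these is invertible. Let $B_i$ be their product up to site $i$, with the empty product equal to 1. We find

$$
R_i=\epsilon^{-1/2}B_{i-1}A_1^{[i]}B_i^{-1},
$$

and the product formula follows by telescoping.

The sum $\epsilon\sum\|X_i\|^2$ is a probability, and $\epsilon^{-1}\sum\|X_{i+1}-X_i\|^2$ is part of $\mathcal T$. This proves Eq. (10).

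Extend the interpolant as a constant on the first box. By Eq. (10) and Sobolev's inequality, it is bounded by a constant $C$ and varies by at most $C\sqrt\epsilon$ within a box. The two amplitudes therefore differ by at most $C^{n+1}\sqrt\epsilon$ when all particles occupy different boxes. The remaining configurations have volume at most $\epsilon w^{n-1}/(n-2)!$. Squaring, integrating and summing over $n$ proves the last claim. ∎

The $R_i$ depend only on the state and the window, up to one constant unitary conjugation. They are the matrices $A_1^{[i]}/\sqrt\epsilon$ of Ref. [10] in the gauge $A_0^{[i]}=1$.

Along a convergent subsequence in Theorem 2(b), consider any point where the limit has rank $D$. In a fixed small window around it, norm convergence keeps $s$ bounded below and $p$ small. Proposition 1 then applies with constants independent of $\epsilon$.

## V. Example

The closure in Theorem 1 is necessary. Let $u$ and $v$ be $H^1$ functions that are nonzero exactly on $(0,a)$ and $(b,L)$, with $a<b$. Consider the state whose only nonzero amplitude is

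$$
\Psi_2(x_1,x_2)=u(x_1)v(x_2).
$$

It has three channels, which record whether zero, one or two particles have been passed. They are alive on $(-\infty,a)$, $(0,L)$ and $(b,\infty)$. Thus $\Psi\in\mathcal S_2$.

However, $\Psi\notin\mathcal M_2$. Its vanishing zero- and one-particle amplitudes would require $v_l^\dagger v_r=0$ and $v_l^\dagger R(x)v_r=0$. In two dimensions this forces $R(x)v_r\propto v_r$, and hence $\Psi_2=0$.

Giving the first and last channels the same colour, Eq. (5) produces

$$
R^\tau(x)=\begin{pmatrix}0&u(x)\\ v(x)/\tau&0\end{pmatrix},\qquad
v_l=\begin{pmatrix}1\\0\end{pmatrix},\qquad
v_r=\begin{pmatrix}\tau\\0\end{pmatrix}.
$$

This cMPS equals $\Psi+\tau|0\rangle$. The states converge as $\tau\to0$, although these matrices diverge.

## VI. Discussion

Direct cMPS algorithms [7–9] minimize over subsets of $\mathcal M_D$, possibly with other boundary conditions or interactions. For the problem treated here, Theorem 2 shows that such minimization has no variational advantage over a sufficiently fine two-level lattice with the same $D$. For a given tolerance in the energy density, one spacing works for all bond dimensions and all lengths.

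Conversely, Theorem 1 shows that no ansatz whose states have spatial Schmidt rank at most $D$ can reach an energy below $E_D(L)$. This does not bound the methods of Refs. [13–15] at their nominal bond dimension, which refers to overlapping orbitals or to gaps rather than to sharp spatial cuts. Theorem 1 itself uses no property of the potential, so it applies to any energy that is continuous in $\|\cdot\|_E$.

The results have the following limits.

- We obtain no rate in Eq. (1).
- Theorem 2 concerns states close to the global lattice optimum. It does not show that a particular sweeping algorithm finds them.
- The explicit extraction is local. Near rank changes we prove that a good cMPS exists, but not that spline interpolation produces it.
- The tensors are not required to share the period of the potential.
- We treat one bosonic species. For fermions or mixtures, our cutoffs need not preserve the algebraic regularity conditions on $R$ [6].

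## VII. Conclusion

We have characterized the states that cMPS of bond dimension $D$ can approximate in energy norm: they are exactly the finite-energy states of Schmidt rank at most $D$. From this we proved that optimal MPS on the two-level lattices of Ref. [10] approach optimal cMPS with no increase in bond dimension. The energy densities converge uniformly in the bond dimension and in the system length.

## Appendix A: Cutting off channels

We prove Lemma 2. For sequences of matrix functions on ordered configurations, define

$$
(F*G)_n=\sum_{k=0}^nF_k(x_1,\dots,x_k)\,G_{n-k}(x_{k+1},\dots,x_n).
$$

We use the Frobenius norm on matrices. The Leibniz rule and $n+1\le(k+1)(n-k+1)$ give

$$
\|F*G\|_*\le\|F\|_*\|G\|_* .
$$

Square sequences of finite norm thus form a Banach algebra. Restriction to a subinterval preserves products and does not increase the norm.

**Expansion in excursions.** On $[s,t]\subset[a,b]$, use the index 1 for channels in $\mathcal A$ and 2 for the others. Introduce four sums over paths:

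- $K$ sums paths with $n\ge1$ that begin and end in $\mathcal A$ and have no intermediate channel in $\mathcal A$.
- $K^{\rm in}$ sums paths that start outside $\mathcal A$ and first enter it at their last particle.
- $K^{\rm out}$ sums paths that leave $\mathcal A$ at their first particle and never return.
- $K^0$ sums paths that never occupy $\mathcal A$.

Splitting each path at its visits to $\mathcal A$ gives

$$
\begin{aligned}
G_{11}&=(1-K)^{-1}, & G_{12}&=G_{11}*K^{\rm out},\\
G_{21}&=K^{\rm in}*G_{11}, & G_{22}&=K^0+K^{\rm in}*G_{11}*K^{\rm out}.
\end{aligned} \tag{A1}
$$

Since $\|G_{11}-1\|_*<1$, the Neumann series inverts $G_{11}$ in the algebra. Solving Eq. (A1) shows that all four sums have finite norm.

The cutoff leaves $K_1$ and $K^0$ unchanged. On the other terms it acts by

$$
K_n\mapsto\chi_\delta(x_1)\chi_\delta(x_n)K_n\quad(n\ge2),\qquad
K_n^{\rm in}\mapsto\chi_\delta(x_n)K_n^{\rm in},\qquad
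K_n^{\rm out}\mapsto\chi_\delta(x_1)K_n^{\rm out}.
$$

For fixed $\delta$ these multiplications are bounded on $H^1$, uniformly in $n$.

**Convergence on $[a,b]$.** Take $2\delta<\operatorname{dist}(Z,\{a,b\})$, and let $F=K_n$ with $n\ge2$. This function vanishes whenever $[x_1,x_n]$ meets $Z$, because only channels of $\mathcal A$ are alive on $Z$.

Let $N^-_\delta$ be the set of configurations in which $x_1\notin Z$ lies less than $2\delta$ to the right of a point of $Z$. Let $N^+_\delta$ be the set in which $x_n\notin Z$ lies less than $2\delta$ to the left of one. Outside these two sets, $(1-\chi_\delta(x_1)\chi_\delta(x_n))F$ vanishes.

On $N_\delta^-$, decrease $x_1$ to the preceding point of $Z$. This preserves the ordering, and $F$ vanishes there. The one-dimensional Poincaré inequality gives

$$
\int_{N_\delta^-}|F|^2\le4\delta^2\int_{N_\delta^-}|\partial_1F|^2 .
$$

The same estimate holds on $N^+_\delta$ with $\partial_n$. Since $|\chi_\delta'|\le1/\delta$, we obtain

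$$
\big\|(1-\chi_\delta(x_1)\chi_\delta(x_n))F\big\|_{H^1}\le C\|F\|_{H^1(N_\delta^-\cup N_\delta^+)},
$$

with an absolute constant $C$.

The sets $N_\delta^\pm$ decrease to the empty set. Dominated convergence, first in the coordinates and then in $n$, shows that the modified $K$ converges to $K$ in $\|\cdot\|_*$.

The function $K^{\rm in}_n$ vanishes when $[a,x_n]$ meets $Z$, and $K^{\rm out}_n$ vanishes when $[x_1,b]$ meets $Z$. The same argument applies to them, using only $N^+_\delta$ and $N_\delta^-$, respectively.

Inversion is continuous in a Banach algebra. For small $\delta$, the modified $1-K$ is therefore invertible on $[a,b]$, and by restriction on every subinterval. By Eq. (A1), all modified blocks inside $[a,b]$ have finite norm, and the block over $[a,b]$ converges.

**Joining intervals.** The array is unchanged outside a compact subset of $(a,b)$. Any interval can thus be partitioned into pieces whose blocks have finite norm. Its block is the concatenation of these blocks, so its piecewise $H^1$ norms obey the product bound above.

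Choose a second such partition with no interior point in common with the first. It shows that there is no jump when a particle crosses a point of the first partition. The piecewise norms are therefore true $H^1$ norms, and $R^\delta$ is admissible.

Finally, apply the product bound to $G^{-1,a}*G^{ab}*G^{b,L+1}$. Only the middle factor has changed, which proves the asserted convergence. ∎

## Appendix B: Compactness of lattice states

Move particle $j+1$ towards particle $j$ until they coincide, or until they are adjacent on the lattice. The Cauchy–Schwarz inequality along this path gives, for $h,\theta>0$,

$$
\sum_j\int_{x_{j+1}-x_j\le h}|\Psi_n|^2\le(1+\theta)h\,\mathcal I_n+(1+\theta^{-1})h^2\,\mathcal T_n. \tag{B1}
$$

The subscript denotes the $n$-particle sector. On the lattice the integral is a sum, and at most $h/\epsilon$ positions of particle $j+1$ contribute, so the same constants apply.

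Among the particles in an interval of length $w$, at most $w/h$ consecutive gaps exceed $h$. The particle number in that interval therefore obeys

$$
\mathcal N_w\le(1+w/h)\|\Psi\|^2+2h\,\mathcal I+2h^2\,\mathcal T. \tag{B2}
$$

Take $w=L$, and choose $h$ small in terms of $g$ and $\max|\mu|$. This gives

$$
\langle H\rangle\ge\tfrac12(\mathcal T+g\mathcal I)+\mathcal N-CL\|\Psi\|^2. \tag{B3}
$$

Eq. (B3) holds in each sector, for both kinds of ends, on the lattice and in the continuum.

*Proof of Lemma 3.* By Eq. (B3), the sectors with $n>n_0$ carry weight $O(1/n_0)$, uniformly along the sequence. It is enough to prove compactness at fixed $n$ and then diagonalize.

Shift the occupied sites by $i_k\mapsto i_k-k$. This maps hard-core configurations onto weakly ordered ones. Extend the amplitudes symmetrically to the full cubic grid. Every nearest-neighbour difference on this grid then corresponds to a hop counted in $\mathcal T_n$.

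The multilinear interpolants are consequently bounded in $H^1$. By Rellich's theorem, a subsequence converges in $L^2$, and weakly in $H^1$, to some $\Psi_n$. The shift moves each particle by at most $n\epsilon$, so the embedded lattice amplitudes have the same $L^2$ limit.

The potential term converges in each sector, and the kinetic term is weakly lower semicontinuous. For the contact term, let $\epsilon\to0$ in Eq. (B1) and divide by $h$. Then let $h\to0$ and $\theta\to0$. The result is that $\mathcal I_n$ of the limit is at most the lower limit of its lattice values.

Eq. (B3) allows us to sum over $n$ with Fatou's lemma. This proves finite energy and the energy inequality.

For hard walls, first attach empty sites on both sides, which does not change the energy. The limit is then in $H^1$ on a longer interval and vanishes outside $[0,L]$. Rank bounds pass to the limit by Sect. II D. ∎

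## Appendix C: Cutting a long system into blocks

*Proof of Eq. (6).* For the upper bound, place $q$ hard-wall states side by side and leave the remainder empty. This preserves the rank bound, and the energies add.

For the lower bound, divide the system into $q$ blocks of length $\ell$ and a remainder. On the lattice, drop the nonnegative terms on the connecting bonds.

The reduced state of a block is a mixture of the states obtained by fixing all particle positions outside it. Almost every such state has rank at most $D$ across all rational cuts, and hence across all cuts by Sect. II D. Each block thus contributes at least $E^{\rm f}_D(\epsilon,\ell)$. By Eq. (B3), the remainder contributes at least $-C\ell$. ∎

*Proof of Eq. (7).* Take a normalized free-end state on $[0,\ell]$ with rank at most $D$. Since the vacuum has zero energy, we may assume $\langle H\rangle\le0$. Eq. (B3) gives $\mathcal T+\mathcal I\le C\ell$.

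Let $\mathcal N_b$ be the mean number of particles within distance 1 of the ends. Eq. (B2), with $w=1$ and $h=\ell^{-1/2}$, gives $\mathcal N_b\le C\sqrt\ell$.

Put $\xi(x)=\min\{1,x,\ell-x\}$. For finite configurations $X$ and $Y$, define

$$
\Psi^Y(X)=\Psi(X\cup Y)\prod_{x\in X}\xi(x)\prod_{y\in Y}\sqrt{1-\xi(y)^2}.
$$

For almost every $Y$, this state has hard walls and rank at most $D$.

Summing over the ways of splitting a configuration into $X$ and $Y$ shows that $\int dY\,\|\Psi^Y\|^2=1$. It also shows that $\int dY\,\langle\Psi^Y|H|\Psi^Y\rangle$ is the energy of $\Psi$ with $\psi$ replaced by $\xi\psi$.

Since $0\le\xi\le1$ and $|\xi'|\le1$, this replacement raises the energy by at most

$$
2\sqrt{\mathcal T\mathcal N_b}+(1+\max|\mu|)\,\mathcal N_b\le C\ell^{3/4}.
$$

Some normalized $\Psi^Y$ has energy no larger than the average. Taking the infimum over $\Psi$ proves Eq. (7). ∎
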